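\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}

\title{Sharp and exact stability for graphs with a critical edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with a critical edge and chromatic number $k+1\ge3$. Roberts and Scott proved that an $n$-vertex $H$-free graph that is $f=o(n^2)$ edges short of the Tur\'an number can be made $k$-partite by deleting $O(n^{-1}f^{3/2})$ edges. The best constant in this bound, and the extremal graphs, were later found for cliques. We determine the best constant, as $f/n\to\infty$, for every $H$ with a critical edge. If $H$ has no homomorphism to the join of $C_5$ and $K_{k-2}$, we solve the problem exactly for $Cn\le f\le\delta n^2$. For $f\ge n^{2-\epsilon}$ we obtain sharp bounds for all graphs $H$, with or without a critical edge.
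\end{abstract}

\section{Introduction}

Let $T_k(n)$ be the Tur\'an graph, that is, the balanced complete $k$-partite graph on $n$ vertices, and let $t_k(n)$ be its number of edges. Throughout, $H$ is a fixed graph with $h$ vertices and $\chi(H)=k+1\ge3$. Our starting point is the Stability Theorem.

\begin{thm}[Erd\H{o}s--Simonovits \cite{E66,S68}]\label{es}
Every $n$-vertex $H$-free graph with at least $t_k(n)-o(n^2)$ edges differs from a copy of $T_k(n)$ in $o(n^2)$ pairs.
\end{thm}

To make this quantitative, let $D(G)$ be the least number of edges whose deletion makes $G$ $k$-partite, and put
\[
D_H(n,f)=\max\{D(G): G\text{ is $H$-free},\ |G|=n,\ e(G)\ge t_k(n)-f\}.
\]
F\"uredi \cite{F} showed that $D_{K_{k+1}}(n,f)\le f$. Roberts and Scott found a stronger bound for small $f$. It applies whenever $H$ has a \emph{critical edge}, meaning an edge whose removal lowers the chromatic number.

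\begin{thm}[Roberts--Scott \cite{RS}]\label{rs}
If $H$ has a critical edge and $f=o(n^2)$, then $D_H(n,f)=O(n^{-1}f^{3/2})$.
\end{thm}

They showed that this is the right order for $f\ge2n$ unless $H$ lies in a blow-up of the Mycielskian $M(K_k)$. They asked for an exact result, for the behaviour when $f\ge n^{2-\epsilon}$, and for sharp bounds when $H$ has no critical edge.

The first question has been answered for cliques. Write $\vee$ for the join, let $L_k=C_5\vee K_{k-2}$, and let $p_k(n,f)$ be the maximum of $D(G)$ over $n$-vertex blow-ups $G$ of $L_k$ (empty classes allowed) with at least $t_k(n)-f$ edges. We write $a\ll b$ for $a=o(b)$, and set
\[
\lambda_k=\frac{2k}{3\sqrt3}.
\]
Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP} proved that $D_{K_{k+1}}(n,f)=(\lambda_k+o(1))n^{-1}f^{3/2}$ for $n\ll f\ll n^2$. Kor\'andi, Roberts and Scott \cite{KRS} then proved that $D_{K_{k+1}}(n,f)=p_k(n,f)$ for $f\le\delta_kn^2$. The case $k=2$ goes back to Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS}.

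We will find the best constant in Theorem \ref{rs} for every $H$. It is determined by which of finitely many constructions avoid $H$.

\begin{defn}
A \emph{pattern} is a pair $(F,P)$, where $F$ is a possibly empty graph with $V(F)\subseteq[k]$ and no isolated vertices, and $P\subseteq[k]\setminus V(F)$. An \emph{$(F,P)$-graph with parameters $x,y$} is built from a complete $k$-partite graph with classes $V_1,\dots,V_k$ and an independent set $U$ of $x$ new vertices as follows.
\begin{itemize}
\item For $i\in V(F)$, choose a $y$-set $W_i\subseteq V_i$ and join it to all of $U$. For $ij\in E(F)$, delete all edges between $W_i$ and $W_j$.
\item For $i\in P$, choose pairwise disjoint $y$-sets $W_i(u)\subseteq V_i$, one for each $u\in U$, and join $u$ to $W_i(u)$.
\item For every other $i$, join all of $V_i$ to all of $U$.
\end{itemize}
The pattern is \emph{$H$-free} if every $(F,P)$-graph is $H$-free. Its \emph{weight} is
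\[
\sigma(F,P)=(|V(F)|+|P|-1)\sqrt{e(F)}.
\]
\end{defn}

To decide whether a pattern is $H$-free it suffices to inspect its \emph{model}. This is the $(F,P)$-graph with $x=y=h$ in which each $V_i$ has exactly $h$ vertices outside the chosen sets.

If $H$ has a critical edge, let $\sigma(H)$ be the least weight of an $H$-free pattern. For arbitrary $H$, let $\sigma^*(H)$ be the least weight of an $H$-free pattern with $P=\emptyset$. We use the conventions $\min\emptyset=\infty$ and $1/\infty=0$. The pattern $(\emptyset,\emptyset)$ is never $H$-free, and if $H$ has a critical edge then no pattern $(\emptyset,P)$ is. So both parameters are at least $1$. Here is our main result.

\begin{thm}\label{main}
Let $H$ have a critical edge, and let $n\ll f\ll n^2$. Then
\[
D_H(n,f)\le\left(\frac{\lambda_k}{\sigma(H)}+o(1)\right)n^{-1}f^{3/2}.
\]
For every such $H$, equality holds whenever $f\ll n^{4/3}$. If $\sigma(H)=\sigma^*(H)$, then equality holds throughout the range.
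\end{thm}

The $(K_2,\emptyset)$-graphs are blow-ups of $L_k$. This pattern has weight $1$, and all other patterns with $F\ne\emptyset$ have weight at least $2$. Thus the constant is $\lambda_k$ precisely when $H$ has no homomorphism to $L_k$. In that case we can remove the error term.

\begin{thm}\label{exact}
Let $H$ have a critical edge. There are $C,\delta>0$ such that, whenever $Cn\le f\le\delta n^2$,
\[
D_H(n,f)\le p_k(n,f),
\]
with equality if and only if $H$ has no homomorphism to $L_k$.
\end{thm}

For $f\ge Cn$, this extends the theorem of \cite{KRS} to all the graphs with a critical edge for which it is true. These include books, and more generally all those that contain $K_{k+1}$. At the other extreme, when the constant in Theorem \ref{main} vanishes, we gain a power of $n/f$.

\begin{thm}\label{power}
Let $H$ have a critical edge and $\sigma(H)=\infty$, and let $n\le f\ll n^2$. Then
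\[
D_H(n,f)=O\big((n/f)^{1/(2kh+1)}\,n^{-1}f^{3/2}+n^{-2}f^2\big).
\]
\end{thm}

For large $f$ we do not need a critical edge. The $(K_k,\emptyset)$-graphs are the blown-up Mycielskians of \cite{RS}, and for every $F$ each of them is contained in an $(F,\emptyset)$-graph. Hence $\sigma^*(H)=\infty$ if and only if $H$ has a homomorphism to $M(K_k)$.

\begin{thm}\label{dense}
Let $H$ be any graph with $\chi(H)=k+1\ge3$, and let $n^{2-1/(kh+2)}\le f\ll n^2$. If $\sigma^*(H)<\infty$, then
\[
D_H(n,f)=\left(\frac{\lambda_k}{\sigma^*(H)}+o(1)\right)n^{-1}f^{3/2}.
\]
Otherwise $D_H(n,f)=\Theta(n^{-2}f^2)$.
\end{thm}

When $H$ has a critical edge, the last assertion is implicit in \cite[Proposition 1.6 and the proof of Theorem 1.8]{RS}. Our lower bounds of order $n^{-1}f^{3/2}$ all come from the next statement.

\begin{prop}\label{lower}
Let $(F,P)$ be a pattern with $F\neq\emptyset$, and let $n\ll f\ll n^2$. If $P\ne\emptyset$, suppose also that $f\ll n^{4/3}$. Then there is an $n$-vertex $(F,P)$-graph $G$ with $e(G)\ge t_k(n)-f$ and $D(G)\ge(\lambda_k/\sigma(F,P)-o(1))n^{-1}f^{3/2}$.
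\end{prop}

Constants strictly between $0$ and $\lambda_k$ already occur for wheels with an odd rim.

\begin{prop}\label{wheel}
Let $H=C_{2\ell+1}\vee K_{k-2}$, where $\ell\ge2$ and $k\ge3$. Then for $n\ll f\ll n^2$,
\[
D_H(n,f)=\left(\frac{k}{3\sqrt6}+o(1)\right)n^{-1}f^{3/2}.
\]
\end{prop}

The parameters $\sigma$ and $\sigma^*$ can differ, and the exponent $4/3$ in Theorem \ref{main} cannot be increased.

\begin{prop}\label{jump}
There is a $4$-chromatic graph $H$ with a critical edge, contained in a blow-up of $M(K_3)$, such that
\[
\frac{D_H(n,f)}{n^{-1}f^{3/2}}\longrightarrow
\begin{cases}1/\sqrt3&\text{if } n\ll f\ll n^{4/3},\\ 0&\text{if } n^{4/3}\ll f\ll n^2.\end{cases}
\]
\end{prop}

Roberts and Scott also deduced from Theorem \ref{rs} that the distance to the Tur\'an graph is $O(nf^{1/2})$. Here the best constant is much easier to find, and it does not depend on $H$. We record it for completeness.

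\begin{prop}\label{turan}
Let $H$ have a critical edge, let $1\ll f\ll n^2$, and put $\tau_k=(8\lfloor k^2/4\rfloor/k^3)^{1/2}$. Every $n$-vertex $H$-free graph with at least $t_k(n)-f$ edges differs from a copy of $T_k(n)$ in at most $(\tau_k+o(1))nf^{1/2}$ pairs. The constant $\tau_k$ is best possible.
\end{prop}

Section \ref{upper} contains the proofs of Theorems \ref{main}--\ref{dense} and Proposition \ref{turan}, apart from the constructions that they need. These are given in Section \ref{low}, where we prove Propositions \ref{lower}--\ref{jump}. Section \ref{conc} describes what remains open.

There is a parallel theory under minimum degree conditions; see Allen \cite{A} and Illingworth \cite{I}. In particular, the thresholds in \cite{I} are also determined by testing $H$ against a list of fixed constructions.

We write $\Gamma(u)$ for the neighbourhood of $u$. Asymptotic statements refer to a sequence of graphs with $n\to\infty$, and are uniform over the vertices concerned. Implicit constants may depend on $H$ and on parameters described as fixed.

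\section{Upper Bounds}\label{upper}

Besides Theorem \ref{es}, we use the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} that an $n$-vertex $K_{h,h}$-free graph has $O(n^{2-1/h})$ edges, and a standard counting form of a result of Erd\H{o}s \cite{E64}. A \emph{transversal} of sets $B_1,\dots,B_k$ is an element of $B_1\times\dots\times B_k$. A \emph{box} is a product $T_1\times\dots\times T_k$ of $h$-sets $T_i\subseteq B_i$.

\begin{prop}\label{box}
Suppose that $\min_i|B_i|\to\infty$ and that $E$ consists of a proportion $p$ of the transversals. Then a proportion at least $p^{h^k}-o(1)$ of the boxes are contained in $E$.
\end{prop}

\begin{proof}
Begin with one uniformly random element of each $B_i$. One coordinate at a time, replace it by $h$ independent random elements. If the probability that all resulting transversals lie in $E$ is $q$ before a step, then by Jensen's inequality it is at least $q^h$ afterwards. The probability of a repeated element is $o(1)$.
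\end{proof}

As in \cite{RS}, we first separate off the vertices of low degree. We need to know how many edges each of them costs. Put
\[
\gamma=\frac1{10k^2h^2},\qquad c(u)=k-1-\frac kn\deg(u).
\]
Given disjoint vertex sets $V_1,\dots,V_k$, a \emph{missing pair} is a non-adjacent pair of vertices from two different $V_i$.

\begin{lem}\label{structure}
Let $G_0$ be an $n$-vertex $H$-free graph with $e(G_0)\ge t_k(n)-f$, where $1\ll f\ll n^2$. Suppose that $H$ has a critical edge or that $f\ge n^{2-1/(kh+2)}$. By deleting $O(n^{-2}f^2)$ edges, and none if $H$ has a critical edge, we can obtain a graph $G$ with a vertex partition $S,V_1,\dots,V_k$ for which the following hold.
\begin{enumerate}
\item[(i)] Each $V_i$ is independent and has size $n/k+o(n)$, and each of its vertices lies in at most $\gamma n$ missing pairs.
\item[(ii)] $|S|=O(f/n)$, and $c(u)\ge\gamma/2$ for all $u\in S$.
\item[(iii)] The number $m$ of missing pairs satisfies $m+\frac nk\sum_{u\in S}c(u)\le(1+o(1))f$.
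\end{enumerate}
\end{lem}

\begin{proof}
Take a partition $V_1',\dots,V_k'$ of $V(G_0)$ with the fewest edges inside classes. By Theorem \ref{es} there are $o(n^2)$ such edges. Hence the classes have size $n/k+o(n)$ and there are $o(n^2)$ non-edges between them. Let $S$ be the set of vertices in more than $\gamma n$ of these non-edges, and let $V_i=V_i'\setminus S$. Then $|S|=o(n)$. Since $2kh^2\gamma n=n/(5k)$, a greedy choice gives the following extension property.
\begin{itemize}
\item[(E)] For every set $A$ of at most $kh^2$ vertices of $\bigcup_iV_i$, there are $h$-sets $C_i\subseteq V_i\setminus A$ such that each $C_i$ is completely joined to $(A\cup C_1\cup\dots\cup C_k)\setminus V_i$.
\end{itemize}
By (E), a copy of $K_{h,h}$ inside $V_i$ extends to $T_{k+1}((k+1)h)$, which contains $H$. So each $V_i$ spans $O(n^{2-1/h})$ edges. If $H$ has a critical edge, then a single edge inside $V_i$ extends to a copy of $H$, so $V_i$ is independent.

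Let $S_0$ consist of the vertices of $S$ with at least $\gamma n/2$ neighbours in every $V_i$. For $u\in S_0$, almost all transversals of the sets $\Gamma(u)\cap V_i$ are cliques. By Proposition \ref{box}, $\Gamma(u)$ contains $\Omega(n^{kh})$ boxes consisting of cliques. No such box lies in $h$ different neighbourhoods, so $|S_0|=O(1)$. If $H$ has a critical edge, then no such box lies in any neighbourhood, so $S_0=\emptyset$.

Form $G$ by deleting the edges inside the $V_i$ and the edges meeting $S_0$. If $H$ has no critical edge, this removes $O(n^{2-1/h})=O(n^{-2}f^2)$ edges, and otherwise it removes none. Now (i) holds. By the choice of partition, a vertex of $S\setminus S_0$ has at most $\gamma n/2+|S|$ neighbours in its own class $V_i'$. Its degree is therefore at most $(1-1/k-\gamma/2+o(1))n$. Thus $c(u)\ge\gamma/2$ for all $u\in S$. Finally,
\[
e(G)\le\frac{k-1}{2k}(n-|S|)^2-m+\sum_{u\in S}\deg(u)
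\le\frac{k-1}{2k}n^2+|S|^2-m-\frac nk\sum_{u\in S}c(u).
\]
Here $e(G)\ge\frac{k-1}{2k}n^2-(1+o(1))f$ and $|S|^2\le o(n)\sum_{u\in S}c(u)$. This gives (iii), and hence $|S|=O(f/n)$.
\end{proof}

We keep the notation of Lemma \ref{structure} from now on. For $u\in S$, put
\[
A_i(u)=\Gamma(u)\cap V_i,\qquad g(u)=\min_i|A_i(u)|.
\]
Placing each $u\in S$ in a class where it has the fewest neighbours shows that
\begin{equation}\label{del}
D(G_0)\le\sum_{u\in S}g(u)+O(n^{-2}f^2).
\end{equation}
Note that $n^{-2}f^2\ll n^{-1}f^{3/2}$. The function $m^{1/2}(f-m)$ has its unique maximum at $m=f/3$, so (iii) gives
\begin{equation}\label{budget}
m^{1/2}\sum_{u\in S}c(u)\le\frac kn\,m^{1/2}(f-m)+o(n^{-1}f^{3/2})\le(\lambda_k+o(1))n^{-1}f^{3/2}.
\end{equation}
This is the optimisation that produces $\lambda_k$ in \cite{BCLLP}. Our task is thus to compare $g(u)$ with $c(u)m^{1/2}$. We start with what can be learnt from a single vertex.

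\begin{lem}\label{single}
Let $H$ have a critical edge and fix $\epsilon>0$. Suppose that $u\in S$ has $g(u)\ge\epsilon f^{1/2}$, and let $a_1\le a_2$ be the two smallest of the numbers $|A_i(u)|$. Then all but a proportion $o(1)$ of the transversals of the $A_i(u)$ contain a missing pair. Moreover, $a_1a_2\le(1+o(1))m$ and $c(u)\ge1-o(1)$.
\end{lem}

\begin{proof}
As $\Gamma(u)$ contains no $T_k(kh)$, the first claim follows from Proposition \ref{box}. A given missing pair lies in a proportion at most $1/(a_1a_2)$ of the transversals, which gives the second. In particular $a_2=O(f^{1/2})=o(n)$, so $\deg(u)\le(k-2)n/k+o(n)$.
\end{proof}

Since $\epsilon$ is arbitrary, it follows that if $H$ has a critical edge then
\begin{equation}\label{crude}
g(u)\le\min\{1,c(u)\}\,m^{1/2}+o(f^{1/2})\qquad\text{for all }u\in S.
\end{equation}
With \eqref{del} and \eqref{budget}, this proves Theorem \ref{rs} with the constant $\lambda_k+o(1)$ whenever $f\to\infty$. To gain the factor $\sigma(H)$ we must consider many vertices of $S$ together.

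For a transversal $\bv=(v_1,\dots,v_k)$ of $V_1,\dots,V_k$, let $F(\bv)$ be the graph without isolated vertices whose edges are the pairs $ij$ for which $v_iv_j$ is missing. The next lemma turns many transversals with a given graph $F$ into the model of a pattern $(F,P)$. Vertices in many missing pairs are scarce, so neighbourhoods must share them. Vertices in few missing pairs need not be shared, and these will form the sets $W_i(u)$.

\begin{lem}\label{embed}
Fix $p,\beta>0$ and $J\subseteq[k]$, and let $d$ be an integer with $d\to\infty$ and $d=O(f^{1/2})$. Let $\cF$ be a family of graphs without isolated vertices, each with vertex set contained in $J$. Let $Y\subseteq S$. Suppose that each $u\in Y$ has sets $B_i(u)\subseteq A_i(u)$, of size $d$ for $i\in J$ and at least $\beta n$ for $i\notin J$, such that $F(\bv)\in\cF$ for a proportion at least $p$ of their transversals $\bv$.
\begin{enumerate}
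\item[(a)] If no pattern $(F,\emptyset)$ with $F\in\cF$ is $H$-free, then $|Y|=O((n/d)^{kh})$.
\item[(b)] If no pattern $(F,P)$ with $F\in\cF$ and $P\subseteq J$ is $H$-free, then $|Y|=O((f/d^2)^{kh})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We count boxes, as in the proof of \cite[Theorem 1.8]{RS}. By the pigeonhole principle and Proposition \ref{box}, the neighbourhood of each $u\in Y$ contains $\Omega(d^{kh})$ boxes on which $F(\bv)$ is constant and belongs to $\cF$. Suppose that such a box, with graph $F$, lies in the neighbourhoods of $h$ vertices of $Y$. Then (E) extends the box and these vertices to the model of $(F,\emptyset)$, which contains $H$. This is impossible, and there are at most $n^{kh}$ boxes, so (a) follows.

(b) Define constants
\[
p'=2^{-k^2-1}p,\qquad \rho=(p')^{h^k}/4,\qquad \eta=\rho/(2k^2h^4).
\]
Let $Z$ be the set of vertices in at least $\eta d$ missing pairs, so that $|Z|\le2m/(\eta d)=O(f/d)$. For a transversal $\bv$, let $P(\bv)=\{i\in J:v_i\notin Z\}$.

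Let $\bv$ be a random transversal of the $B_i(u)$. For given $i\ne j$, the probability that $v_i\notin Z$ and $v_iv_j$ is missing is at most $\eta$. So $P(\bv)$ meets $V(F(\bv))$ with probability at most $k^2\eta\le p/2$. There are at most $2^{k^2}$ patterns. Hence there is a pattern $(F,P)$, with $F\in\cF$ and $P\subseteq J$, that equals $(F(\bv),P(\bv))$ with probability at least $p'$. At the cost of a constant factor in $|Y|$, we may assume that this pattern is the same for all $u\in Y$.

Call a box in $\prod_iB_i(u)$ \emph{good} if all its transversals have pattern $(F,P)$. By Proposition \ref{box}, a proportion at least $2\rho$ of these boxes are good. Split a box into its \emph{base} $(T_i)_{i\notin P}$ and its \emph{completion} $(T_i)_{i\in P}$, either of which may be the empty tuple. Call the base of a box in $\prod_iB_i(u)$ \emph{rich for $u$} if a proportion at least $\rho$ of its completions within the $B_i(u)$ give good boxes. By averaging, a proportion at least $\rho$ of the bases are rich, so the number of bases that are rich for $u$ is
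\[
\Omega\big(d^{h|J\setminus P|}\,n^{h(k-|J|)}\big).
\]
In a rich base we have $T_i\subseteq Z$ for all $i\in J\setminus P$. So at most $|Z|^{h|J\setminus P|}n^{h(k-|J|)}$ bases are rich for some vertex. As $|Z|/d=O(f/d^2)$ and $f/d^2=\Omega(1)$, it suffices to show that no base is rich for $h$ distinct vertices $u_1,\dots,u_h$.

Suppose that one is. Independently for each $a\in[h]$, choose a uniformly random completion $(T_i^a)_{i\in P}$ among those that give a good box for $u_a$. Let $a<b$, and condition on the choice for $u_a$. It has at most $kh$ vertices, none of them in $Z$. So the set $N$ of vertices that equal one of them or form a missing pair with one of them has size at most $kh(\eta d+1)\le2kh\eta d$. An unrestricted random completion for $u_b$ meets $N$ with probability at most $h|N|/d$. The chosen completion therefore meets $N$ with probability at most $2kh^2\eta/\rho<h^{-2}$.

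By a union bound, we can choose the completions to be pairwise disjoint, with no missing pair between any two of them. Now take $U=\{u_1,\dots,u_h\}$, $W_i=T_i$ for $i\in V(F)$, and $W_i(u_a)=T_i^a$ for $i\in P$. For every other $i$, use $T_i$ as the whole $i$th class. Property (E) supplies the remaining vertices of the model of $(F,P)$. This model contains $H$, a contradiction.
\end{proof}

We can now improve \eqref{crude} for almost all vertices of $S$.

\begin{lem}\label{most}
Fix $\epsilon>0$. For $\sigma\in[1,\infty]$, let $Y_\sigma$ be the set of $u\in S$ with
\[
g(u)>\frac{c(u)m^{1/2}}{\sigma}+\epsilon f^{1/2}.
\]
Then $|Y_{\sigma^*(H)}|=O((n^2/f)^{kh/2})$. If $H$ has a critical edge, then $|Y_{\sigma(H)}|=O(1)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the relevant one of the two parameters, and put $\beta=\epsilon/(4k^2)$. It is enough to bound, for each $J\subseteq[k]$, the size of the set $Y$ of those $u\in Y_\sigma$ for which $J=\{i:|A_i(u)|<\beta n\}$.

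Put $q=\max\{|J|-1,0\}$ and $a=qm^{1/2}/\sigma$, so that $a\le kf^{1/2}$. For $u\in Y$ we have $\deg(u)\le(k-|J|)n/k+k\beta n+o(n)$ and $c(u)>0$. Hence $c(u)\ge q-\epsilon/4-o(1)$, and so
\[
g(u)\ge d:=\lceil a+\epsilon f^{1/2}/2\rceil.
\]
Let $B_i(u)$ be a $d$-subset of $A_i(u)$ for $i\in J$, and let $B_i(u)=A_i(u)$ otherwise. Let $\cF$ consist of the graphs $F$ without isolated vertices that satisfy $V(F)\subseteq J$ and $q\sqrt{e(F)}<\sigma$.

Take a random transversal $\bv$ of the $B_i(u)$. The probability that $V(F(\bv))\not\subseteq J$ is at most $m/(d\beta n)=o(1)$. The number $\xi$ of edges of $F(\bv)$ inside $J$ has mean at most $m/d^2$. If $q>0$ and $\sigma<\infty$, then Markov's inequality gives
\[
\mathbb P\big(q\sqrt\xi\ge\sigma\big)\le\frac{q^2m}{\sigma^2d^2}=\frac{a^2}{d^2}\le\left(\frac{k}{k+\epsilon/2}\right)^2<1.
\]
In the other cases this probability is zero. Thus $F(\bv)\in\cF$ with probability at least some fixed $p>0$.

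If $F\in\cF$ and $P\subseteq J\setminus V(F)$, then either $F=\emptyset$ or $\sigma(F,P)\le q\sqrt{e(F)}<\sigma$. So Lemma \ref{embed}(a) applies when $\sigma=\sigma^*(H)$, and Lemma \ref{embed}(b) applies when $\sigma=\sigma(H)$. Since $d=\Theta(f^{1/2})$, the result follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $\epsilon>0$. By \eqref{crude} and Lemma \ref{most}, the vertices of $Y_{\sigma(H)}$ contribute $O(f^{1/2})$ to $\sum_{u\in S}g(u)$. This is $o(n^{-1}f^{3/2})$ because $n\ll f$. So \eqref{del} and \eqref{budget} give
\[
D(G_0)\le\left(\frac{\lambda_k}{\sigma(H)}+o(1)\right)n^{-1}f^{3/2}+\epsilon f^{1/2}|S|.
\]
The constant in $|S|=O(f/n)$ does not depend on $\epsilon$, so the upper bound follows. Both statements about equality follow from Proposition \ref{lower}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{power}]
Put $\theta=(n/f)^{1/(2kh+1)}$ and $d=\lceil\theta f^{1/2}\rceil\ge n^{1/2}$. No pattern is $H$-free, so we may apply Lemma \ref{embed}(b) with $J=[k]$, $p=1$ and $\cF$ unrestricted. It shows that $O(\theta^{-2kh})=O(\theta f/n)$ vertices of $S$ have $g(u)\ge d$. Each of them has $g(u)=O(f^{1/2})$ by \eqref{crude}. The other vertices contribute at most $d|S|$, so $\sum_{u\in S}g(u)=O(\theta n^{-1}f^{3/2})$. Now apply \eqref{del}.
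\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dense}]
The lower bound on $f$ says that $n(n^2/f)^{kh}\le n^{-2}f^2$. As $g(u)\le n$, any $O((n^2/f)^{kh})$ vertices contribute $O(n^{-2}f^2)$ to the sum in \eqref{del}. By Lemma \ref{most} this applies to $Y_{\sigma^*(H)}$. The first assertion now follows from \eqref{budget} and Proposition \ref{lower}, as in the proof of Theorem \ref{main}.

If $\sigma^*(H)=\infty$, apply Lemma \ref{embed}(a) with $J=[k]$, $p=1$, $d=\lceil f/n\rceil$ and $\cF$ unrestricted. Only $O((n^2/f)^{kh})$ vertices have $g(u)\ge d$, and the others contribute at most $d|S|=O(n^{-2}f^2)$. The matching lower bound is Lemma \ref{girth}.
\end{proof}

We turn to the exact result. As in \cite{KRS}, we compare $G$ with a blow-up of $L_k$ built from the neighbourhood of one extreme vertex. Our graph may contain copies of $K_{k+1}$, however, so we need a different way to count its edges. Near-equality in \eqref{budget} forces most vertices of $S$ to have almost the same neighbourhood, and this allows an exact count for those vertices. The other vertices of $S$ can then be exchanged for a slight enlargement of the pentagon.

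\begin{proof}[\bf Proof of Theorem \ref{exact}]
It suffices to prove the statement for large $n$ along every sequence with $n\ll f\ll n^2$. Put
\[
x_0=\frac{2kf}{3n},\qquad y_0=(f/3)^{1/2}.
\]
Then $1\ll x_0\ll y_0\ll n$, $x_0y_0=\lambda_kn^{-1}f^{3/2}$ and $2y_0^2/x_0=n/k$. By Proposition \ref{lower}, $p_k(n,f)\ge(1-o(1))x_0y_0$. If $H$ has a homomorphism to $L_k$, then $\sigma(H)\ge2$, and Theorem \ref{main} gives $D_H(n,f)<p_k(n,f)$. Otherwise all blow-ups of $L_k$ are $H$-free, so $D_H(n,f)\ge p_k(n,f)$.

It remains to rule out an $n$-vertex $H$-free graph $G$ with $e(G)\ge t_k(n)-f$ and $D(G)>p_k(n,f)$. Apply Lemma \ref{structure} to such a graph. By \eqref{del} and \eqref{crude}, both inequalities in \eqref{budget} are asymptotically tight, and so
\[
m=(1+o(1))y_0^2,\qquad\sum_{u\in S}c(u)=(1+o(1))x_0,\qquad\sum_{u\in S}g(u)=(1+o(1))x_0y_0.
\]
Define
\[
X=\{u\in S:g(u)\ge(1-\gamma)c(u)y_0\},\qquad R=S\setminus X,\qquad r=\sum_{u\in R}c(u).
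\]
The numbers $c(u)y_0-g(u)$, for $u\in S$, sum to $o(x_0y_0)$. Each is at least $-o(y_0)$ by \eqref{crude}, and for $u\in R$ it exceeds $\gamma c(u)y_0$. Hence $r=o(x_0)$ and $\sum_{u\in X}g(u)=(1+o(1))x_0y_0$. Note also that $|R|\le2r/\gamma$.

Let $x=|X|$, and let $y$ be the maximum of $g$ on $X$, attained at $u_0$. Lemma \ref{single} applies to every $u\in X$, so $c(u)\ge1-o(1)$ on $X$. Thus $x\le(1+o(1))x_0$, while $y\le(1+o(1))y_0$ by \eqref{crude}. As $xy\ge\sum_{u\in X}g(u)$, we get
\[
x=(1+o(1))x_0,\qquad y=(1+o(1))y_0.
\]

We next show that the vertices of $X$ have similar neighbourhoods. Let $u\in X$. By Lemma \ref{single} and the definition of $X$, the two smallest sets $A_i(u)$ have sizes between $(1-2\gamma)y_0$ and $(1+3\gamma)y_0$, and $c(u)\le(1+o(1))/(1-\gamma)$. So $u$ has $(c(u)-1)n/k+o(n)\le\gamma n$ non-neighbours in the other $k-2$ classes. A random transversal of the $A_i(u)$ has a missing pair meeting one of those classes with probability $O(m/(y_0n))=o(1)$. By Lemma \ref{single}, almost every pair between the two small sets is therefore missing. This accounts for at least $(1-4\gamma)m$ missing pairs.

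For any $u,u'\in X$, the two collections of missing pairs just found have at least $(1-8\gamma)m$ members in common. So the small sets lie in the same two classes for all vertices of $X$, say $V_1$ and $V_2$. Moreover, for $i=1,2$,
\[
|A_i(u)\cap A_i(u')|\ge\frac{(1-8\gamma)m}{(1+3\gamma)y_0}\ge(1-11\gamma)y_0.
\]
Choose $y$-sets $Y_i\subseteq A_i(u_0)$ for $i=1,2$. Every $u\in X$ then has at most $14\gamma y_0\le y/(4h)$ non-neighbours in each $Y_i$.

Let $G'=G[X\cup V_1\cup V_2]$. We claim the following.
\begin{itemize}
\item[$(*)$] The ends of an edge of $G'$ have fewer than $h$ common neighbours in each of $X$, $V_1$ and $V_2$.
\end{itemize}
Indeed, suppose that $T$ is an $h$-set of common neighbours within one of these sets. Then $T$ itself has at least $h$ common neighbours, lying in $Y_1$ if $T\subseteq X$ and in $V_{3-i}$ if $T\subseteq V_i$. So $G'$ contains $K_{h,h}$ with an edge added to one side. Every vertex of $G'$ has at most $\gamma n$ non-neighbours in $V_3\cup\dots\cup V_k$. We may therefore extend greedily to $T_k(kh)$ with an added edge, and this contains $H$. This proves $(*)$.

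We draw three conclusions. First, $X$ is independent, since any two of its vertices have at least $y/2$ common neighbours in $Y_1$.

Second, for $i=1,2$, each $v\in V_i\setminus Y_i$ has at most $y$ neighbours in $X\cup Y_{3-i}$. This is clear if $v$ has no neighbour in $X$. If it has one, then $(*)$ bounds the number by $x+h+y/(4h)\le y$.

Third,
\[
e(Y_1,Y_2)+e(X,Y_1\cup Y_2)\le2xy.
\]
To see this, note that $G[Y_1\cup Y_2]$ has maximum degree less than $h$, by $(*)$ applied to the edges at $u_0$. By $(*)$ again, each edge of $G[Y_1\cup Y_2]$ has an end with at least $(x-h)/2\ge h$ non-neighbours in $X$. Charging each edge to such an end shows that $e(Y_1,Y_2)$ is at most the number of non-edges between $X$ and $Y_1\cup Y_2$.

Together these give
\begin{equation}\label{count}
\begin{split}
e(G')&\le(|V_1|-y)(|V_2|-y)+y(|V_1|+|V_2|-2y)+2xy\\
&=|V_1||V_2|-y^2+2xy.
\end{split}
\end{equation}

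Finally we deal with $R$. Let $z=\lceil(1-\gamma/2)ry_0/x_0\rceil$. Either $r=0$ or $r\ge\gamma/2$, and in both cases $z=(1-\gamma/2+o(1))ry_0/x_0=o(y_0)$. Let $F$ be the single edge $12$. Let $G^*$ be the $(F,\emptyset)$-graph with classes $V_1\cup R,V_2,\dots,V_k$, with $U=X$, and with parameters $x$ and $y+z$. By \eqref{count} and the bound $|R|=O(r)$,
\begin{align*}
e(G^*)-e(G)&\ge\sum_{u\in R}\big(|V_2|+\dots+|V_k|-\deg_G(u)\big)-(2yz+z^2)\\
&=(1+o(1))\frac{rn}k-\left(1-\frac\gamma2+o(1)\right)\frac{rn}k\ \ge\ 0.
\end{align*}
Hence $D(G^*)\le p_k(n,f)$. On the other hand, $X$ is independent and $|S|=o(y_0)$, so
\[
D(G)\le xy+\sum_{u\in R}\big(g(u)+|S|\big)\le xy+(1-\gamma+o(1))ry_0\le x(y+z).
\]
By Lemma \ref{distance}, $x(y+z)\le D(G^*)$. Thus $D(G)\le p_k(n,f)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{turan}]
Let $G$ be a graph as in the statement. By Theorem \ref{rs}, $D(G)=o(f)$. Take a partition attaining $D(G)$, with classes of sizes $n/k+z_i$, and let $K$ be the complete $k$-partite graph on it. Then $G$ and $K$ differ in $O(f)=o(nf^{1/2})$ pairs. Since $e(K)=\frac{k-1}{2k}n^2-\frac12\sum_iz_i^2$, we have $\sum_iz_i^2\le(2+o(1))f$.

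Let $M$ be the sum of the positive $z_i$. If there are $a\ge1$ of them, then Cauchy--Schwarz gives $M^2/a+M^2/(k-a)\le\sum_iz_i^2$. Therefore
\[
M^2\le(2+o(1))\lfloor k^2/4\rfloor f/k.
\]
We can balance $K$ by moving $M+O(1)$ vertices, each at a cost of $(2+o(1))n/k$ pairs. This gives the upper bound.

For sharpness, take a complete $k$-partite graph with $\lfloor k/2\rfloor$ classes equally enlarged and the others equally reduced, up to rounding, and with as large an imbalance as the edge count allows. The bound on $M$ is then asymptotically attained. A copy of $T_k(n)$ that differs from this graph in $o(n^2)$ pairs has the same classes, apart from $o(n)$ vertices that change class. At least $M-O(1)$ vertices must change class. Each of them lies in $(2-o(1))n/k$ altered pairs with vertices that do not.
\end{proof}

\section{Lower Bounds}\label{low}

We begin with the constructions used above, which do not rely on Section \ref{upper}. As in \cite{RS}, we bound $D(G)$ from below by sampling a small subgraph that is not $k$-colourable.

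\begin{lem}\label{distance}
Let $G$ be an $n$-vertex $(F,P)$-graph with classes of size $n/k+o(n)$ and parameters $x,y=o(n)$. If $P\ne\emptyset$, suppose also that $xy=o(n)$. Then $D(G)\ge xy$ for large $n$.
\end{lem}

\begin{proof}
We may assume that $x,y\ge1$. Choose $u\in U$ uniformly at random, and then choose $w_i\in\Gamma(u)\cap V_i$ uniformly and independently for each $i$. For $i\in V(F)\cup P$, independently choose $v_i$ uniformly from the $n/k-o(n)$ vertices of $V_i$ with no neighbour in $U$. For other $i$, put $v_i=w_i$.

The edges $uw_i$, $w_iv_j$ and $v_iv_j$, for $i\ne j$, form a subgraph of $G$. It is not $k$-colourable: the $v_i$ would get distinct colours, each $w_i$ would get the colour of $v_i$, and no colour would be left for $u$. An edge meeting $U$ belongs to this subgraph with probability at most $1/(xy)$. Any other edge belongs to it with probability $O(1/(yn))$, which is smaller. So a set of edges that meets every possible outcome has size at least $xy$.
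\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $j=|V(F)|+|P|$, fix $\epsilon\in(0,1)$, and let
\[
x=\left\lfloor(1-\epsilon)\frac{2kf}{3(j-1)n}\right\rfloor,\qquad y=\left\lfloor\sqrt{\frac{f}{3e(F)}}\right\rfloor.
\]
Then $1\ll x,y\ll n$, and $xy=o(n)$ if $P\neq\emptyset$. So we can build an $(F,P)$-graph $G$ with these parameters from $T_k(n-x)$. As $x^2=o(f)$,
\[
e(G)\ge t_k(n)-\frac{(j-1)xn}{k}-e(F)y^2-O(x^2)\ge t_k(n)-f.
\]
By Lemma \ref{distance}, $D(G)\ge xy=(1-\epsilon-o(1))\lambda_kn^{-1}f^{3/2}/\sigma(F,P)$. Since $\epsilon$ is arbitrary, we are done.
\end{proof}

The next bound is proved in \cite[Proposition 1.6]{RS} for graphs with a critical edge. We give a short argument for all $H$.

\begin{lem}\label{girth}
If $n\ll f\ll n^2$, then $D_H(n,f)=\Omega(n^{-2}f^2)$.
\end{lem}

\begin{proof}
By a theorem of Erd\H{o}s \cite{E59}, there is a graph $Q$ with $\chi(Q)>k$ and girth greater than $h$. Blow up each vertex of $Q$ to $s=\lfloor f/(n|Q|)\rfloor$ vertices, and take the disjoint union with $T_k(n-s|Q|)$. The result has at least $t_k(n)-f$ edges. It is $H$-free, because any $h$ vertices of the blow-up span a bipartite graph. A random copy of $Q$ with one vertex in each blown-up class uses any given edge with probability at most $s^{-2}$. So at least $s^2$ edges must be deleted.
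\end{proof}

We finish with the two examples.

\begin{proof}[Proof of Proposition \ref{wheel}]
The edges of the cycle are critical, so by Theorem \ref{main} it suffices to show that $\sigma(H)=\sigma^*(H)=2\sqrt2$.

Suppose that $F$ is a single edge, say $12$. A large $(F,P)$-graph contains a $(2\ell+1)$-cycle formed by some $u\in U$ and a path from $W_1$ to $W_2$ in $V_1\cup V_2$. Adding a neighbour of $u$ from each of $V_3,\dots,V_k$ gives $H$. So an $H$-free pattern has $e(F)\ge2$ and $|V(F)|\ge3$, and its weight is at least $2\sqrt2$.

Now let $F$ have edges $13$ and $23$, so that $\sigma(F,\emptyset)=2\sqrt2$. An $(F,\emptyset)$-graph is a blow-up of $L\vee K_{k-3}$, where $L$ has seven vertices $u,w_i,v_i$ corresponding to $U$, $W_i$ and $V_i\setminus W_i$ for $i\in[3]$. Every neighbourhood in $L$ is bipartite: that of $v_i$ lies within two classes, and those of $u,w_1,w_2,w_3$ induce forests. A $(k-2)$-clique of $L\vee K_{k-3}$ has $a\in\{1,2,3\}$ vertices in $L$. Its common neighbourhood consists of a $(3-a)$-colourable part of $L$ and $a-1$ further vertices, so it is bipartite. Hence $H$ has no homomorphism to $L\vee K_{k-3}$, and $(F,\emptyset)$ is $H$-free.
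\end{proof}

\begin{proof}[Proof of Proposition \ref{jump}]
Let $T$ have vertex set $[3]^2\cup\{z\}$. Join $(i,j)$ to $(i',j')$ when $i\ne i'$ and $j\ne j'$, and join $z$ to $(1,3),(2,3),(3,3)$. An independent set in $T-z$ has a constant coordinate. So every proper $3$-colouring of $T-z$ is given by one of the two coordinates, up to renaming colours. Only the colouring by the second coordinate extends to $z$.

Put $a=(1,1)$ and $b=(2,1)$. Form $H$ by blowing up each vertex of $T$ to two copies, and then joining one copy $a'$ of $a$ to one copy $b'$ of $b$. Then $\chi(H)=4$ and $a'b'$ is critical. Sending the copies of $z$ to $U$, those of $(i,3)$ to $W_i$, and those of $(i,1)$ and $(i,2)$ to $V_i\setminus W_i$ embeds $H$ in a $(K_3,\emptyset)$-graph with $x=y=2$. Hence $\sigma^*(H)=\infty$ and $\sigma(H)\ge2$.

Let $F$ be the edge $12$. We show that $(F,\{3\})$, which has weight $2$, is $H$-free. Suppose that $H$ lies in an $(F,\{3\})$-graph. For each vertex of $T$ that has a copy outside $U$, choose such a copy as its representative, using $a'$ and $b'$ when possible. Colour the vertex $i$ if its representative lies in $V_i$. Give colour $3$ to the vertices with both copies in $U$. This is a proper colouring of $T$, because the common neighbours of two vertices of $U$ all lie in $V_1\cup V_2$.

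In particular $a$ and $b$ get the same colour, so one of $a',b'$ lies in $U$. By symmetry we may assume that $a'\in U$. Then $b'$ represents $b$. The vertices $(2,2),(3,2),(3,3)$ also have representatives, and $a'$ is adjacent to all four. The edges of $T$ from $b$ to $(3,2)$, from $b$ to $(3,3)$, and from $(2,2)$ to $(3,3)$ carry all three pairs of colours. So $\Gamma(a')$ contains an edge between $W_1$ and $W_2$, which is impossible. Thus $\sigma(H)=2$, and the first limit follows from Theorem \ref{main}.

Now let $n^{4/3}\ll f\ll n^2$, and return to the notation of Section \ref{upper}. Fix $\epsilon>0$, and put $d=\lceil\epsilon f^{1/2}\rceil$ and $Y=\{u\in S:g(u)\ge d\}$. We will show that $|Y|=O(n/d)$.

For $u\in Y$, choose $d$-sets $B_i(u)\subseteq A_i(u)$. As in Lemma \ref{single}, almost all their transversals contain a missing pair. So some two of these sets span at least $d^2/4$ missing pairs. Losing a factor of $3$, we may assume that they are always $B_1(u)$ and $B_2(u)$. Let $Z$ be the set of vertices in at least $d/8$ missing pairs. Then $|Z|=O(d)$, and each of $B_1(u),B_2(u)$ contains at least $d/8$ vertices of $Z$. By averaging, there are $2$-sets in $Z\cap V_1$ and $Z\cap V_2$ that are both completely joined to a set $Y'\subseteq Y$ of size $\Omega(|Y|)$.

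Two vertices of $Y'$ have at most one common neighbour in $V_3$, since otherwise (E) and the embedding above give a copy of $H$. So any $s$ vertices of $Y'$ have at least $sd-\binom s2$ neighbours in $V_3$ between them. For $s=\lceil2n/d\rceil\le d$ this number exceeds $n$. Hence $|Y|=O(n/d)=o(f/n)$. By \eqref{del} and \eqref{crude}, $D(G_0)\le d|S|+o(n^{-1}f^{3/2})$. As $\epsilon$ is arbitrary, the second limit follows.
\end{proof}

\section{Conclusion}\label{conc}

We have found the best constant in Theorem \ref{rs} for every graph with a critical edge, but this does not determine $D_H(n,f)$ for every $f$. For $n\ll f\ll n^2$, the ratio $D_H(n,f)/(n^{-1}f^{3/2})$ lies between $\lambda_k/\sigma^*(H)-o(1)$ and $\lambda_k/\sigma(H)+o(1)$. It tends to the larger value when $f\ll n^{4/3}$ and to the smaller when $f\ge n^{2-1/(kh+2)}$. In Proposition \ref{jump} it passes from one to the other in a single step. Are there always finitely many steps? Locating them appears to be a problem of Zarankiewicz type, about how much the sets $W_i(u)$ may overlap.

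When $\sigma(H)=\infty$, Theorem \ref{power} improves the order of Theorem \ref{rs}, but we do not expect its exponent to be sharp. The constant in the $\Theta(n^{-2}f^2)$ case of Theorem \ref{dense} also remains to be found.

Finally, Theorem \ref{exact} gives an exact answer only when $\sigma(H)=1$ and $f\ge Cn$. The next natural case is that of the wheels in Proposition \ref{wheel}, where one may ask whether a blow-up of $L\vee K_{k-3}$ is exactly extremal.

\end{document}
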